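\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title{The efficiency of the first Dirichlet eigenfunction of a convex set:
exponential decay and optimality of the Payne--Stakgold constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the mean-to-max ratio of the first Dirichlet eigenfunction of the Laplacian on a bounded convex domain of $\R^N$, $N\ge2$, is at most $\min\{e^{-N/8},0.623\}$. The previous uniform bound was $2/\pi$, and balls show that the exponential order is correct. For the anisotropic $p$-Laplacian we settle the question of the optimality of the Payne--Stakgold type inequality of Della Pietra, di Blasio and Gavitone among convex sets. For all $N\ge2$ and $1<p<+\infty$, their constant can be lowered for each fixed anisotropy, but it is the best one valid for all anisotropies. Finally, for the Laplacian and $N\ge3$, the constant $2/\pi$ is optimal among mean convex domains.

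\medskip
\textsc{Keywords:} Dirichlet eigenfunctions, efficiency, convex sets, anisotropic operators

\medskip
\textsc{MSC 2020:} 35P15, 35P30, 49Q10
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain, let $1<p<+\infty$, and let $F$ be a smooth, uniformly convex norm (see Section 2). Denote by $u$ a positive minimizer of
\[
\lambda_F(p,\Omega)=\min_{\psi\in W_0^{1,p}(\Omega)\setminus\{0\}}
\frac{\int_\Omega F^p(\nabla\psi)\,dx}{\int_\Omega|\psi|^p\,dx}.
\]
This paper concerns upper bounds for the efficiency ratio
\[
E_F(p,\Omega)=\frac1{\max u}\left(\frac1{|\Omega|}\int_\Omega u^{p-1}dx\right)^{\frac1{p-1}}.
\]
For the Laplacian, that is for $p=2$ and $F=|\cdot|$, we write $E(\Omega)$.

Payne and Stakgold \cite{ps} proved that $E(\Omega)\le2/\pi$ when $\Omega$ is convex. Della Pietra, di Blasio and Gavitone \cite{ddg} extended this to
\begin{equation}\label{old}
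E_F(p,\Omega)\le\gamma_p:=(p-1)^{-\frac1p}\left(\frac2{\pi_p}\right)^{\frac1{p-1}},
\qquad \pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)},
\end{equation}
for convex sets and for $C^2$ domains of nonnegative anisotropic mean curvature. The number $\gamma_p$ is the efficiency of an interval, and its optimality among convex sets is left as an open problem in \cite{ddg}.

The closest later work is due to Della Pietra \cite{dp} and deals with the Laplacian. Using the improved log-concavity of Andrews and Clutterbuck \cite{ac}, he refines the bound $2/\pi$ by a term which depends on $\Omega$ and disappears when the ratio of diameter to inradius diverges. For $N=2$ he also proves that $E$ has a maximizer among convex sets, so that its supremum is less than $2/\pi$. No value for this gap is given, and the case $N>2$ is listed there as open. Without geometric assumptions the supremum of $E$ is $1$, by a theorem of van den Berg, Bucur and Kappeler \cite{bbk}.

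Our first result is that every bounded convex domain $\Omega\subset\R^N$ satisfies
\begin{equation}\label{main1}
E(\Omega)\le\min\left\{e^{-N/8},\ \frac2\pi\cdot\frac{2N+16}{3N+20-8\log2}\right\}.
\end{equation}
The right-hand side is less than $0.623<2/\pi$ for all $N\ge2$. Its exponential decay is the true behaviour, since the efficiency of the ball is $e^{-(0.153\ldots+o(1))N}$. We derive \eqref{main1} from the inequality
\begin{equation}\label{main2}
\int_\Omega u^2\log\frac{\max u}{u}\,dx\ge\frac N8\int_\Omega u^2\,dx,
\end{equation}
in which each direction contributes $1/8$, however long or thin $\Omega$ is in that direction.

Our second result answers the question of \cite{ddg} in its whole range: for every $N\ge2$, every $p$ and every $F$,
\begin{equation}\label{main3}
\sup\{E_F(p,\Omega)\colon\Omega\subset\R^N\text{ bounded convex domain}\}<\gamma_p .
\end{equation}

We then show that the constant in \eqref{old} is nevertheless optimal in two other senses. The gap in \eqref{main3} must depend on $F$, because for every $N\ge2$ and every $p$
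\begin{equation}\label{main4}
\sup_F\,\sup\{E_F(p,\Omega)\colon\Omega\subset\R^N\text{ bounded convex domain}\}=\gamma_p .
\end{equation}
Moreover, convexity cannot be weakened to mean convexity in \eqref{main1} or \eqref{main3}, because for every $N\ge3$
\begin{equation}\label{main5}
\sup\{E(\Omega)\colon\Omega\subset\R^N\text{ bounded $C^2$ mean convex domain}\}=\frac2\pi .
\end{equation}
In the plane a mean convex domain is convex, so \eqref{main5} fails for $N=2$.

We do not determine the supremum in \eqref{main3}, and for general $p$ and $F$ our gap is not explicit. In particular, we do not prove the conjecture of \cite{bddg} that the disc, whose efficiency is about $0.4317$, maximizes $E$ among planar convex sets.

Section 2 contains the notation and the known results that we use. In Section 3 we compare the distribution of $u$ with the one-dimensional one, and we describe the convex sets which are almost extremal in \eqref{old}. Section 4 contains the proof of \eqref{main2}. In Section 5 we prove \eqref{main1}, \eqref{main3}, \eqref{main4} and \eqref{main5}.

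\section{Notation and preliminaries}

As in \cite{ddg}, $F$ is a norm on $\R^N$, of class $C^{3,\beta}(\R^N\setminus\{0\})$, such that the Hessian of $F^p$ is positive definite away from the origin. We call such norms admissible. We set
\[
q=\frac p{p-1},\qquad \mathcal A(\xi)=F^{p-1}(\xi)F_\xi(\xi),\qquad R(s,t)=(s+t)^{p-2}t^2\quad(s,t\ge0),
\]
with $\mathcal A(0)=0$ and $R(0,0)=0$. The letters $c,C$ denote positive constants depending only on $N,p,F$, and $a\asymp b$ means $cb\le a\le Cb$. We write $x=(x',x_N)$, $\nabla'=\nabla_{x'}$ and $u_N=\de u/\de x_N$.

By homogeneity, $D\mathcal A(\xi)\asymp|\xi|^{p-2}I$. Taylor's formula gives the standard estimate
\begin{equation}\label{taylor}
F^p(\xi+\zeta)-F^p(\xi)-p\mathcal A(\xi)\cdot\zeta\asymp R(|\xi|,|\zeta|).
\end{equation}
The function $R$ is $p$-homogeneous and increasing in $t$, and
\begin{equation}\label{Rphi}
R(\varphi s,\varphi^{1/2}t)\le R(s,t)\qquad\text{for }0\le\varphi\le1 .
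\end{equation}
This is clear for $p\ge2$. For $p<2$ the left-hand side is at most $\varphi^{p-1}R(s,t)$.

\subsection{Convex sets}

For a bounded convex domain $K$, let $a_1(K)\ge\dots\ge a_N(K)$ be the semiaxes of its John ellipsoid $\mathcal J$. If $\mathcal J$ is centered at the origin, then $\mathcal J\subset K\subset N\mathcal J$. Hence $a_i(K)\le Na_i(K')$ when $K\subset K'$.

The anisotropic perimeter $P_F(K)=\int_{\de K}F(n)\,d\mathcal H^{N-1}$ equals $NV(K,\dots,K,\mathcal W)$, where $V$ is the mixed volume and $\mathcal W$ is the convex body with support function $F$ (see \cite{sc}). Let $B$ be the unit ball. Comparing $K$ with boxes, we get
\[
P_F(K)\asymp a_1\cdots a_{N-1},\qquad V(K,\dots,K,B,\mathcal W)\asymp a_1\cdots a_{N-2}.
\]
The multilinearity of $V$ then yields
\begin{equation}\label{steiner}
P_F(K+rB)\ge\left(1+\frac{cr}{a_{N-1}(K)}\right)P_F(K),\qquad r>0.
\end{equation}

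\subsection{The one-dimensional eigenfunction}

Let
\[
\ell=\int_0^1(1-t^p)^{-1/p}dt=\frac{\pi_p}{2(p-1)^{1/p}}.
\]
The first eigenvalue of an interval of length $h$ is $(p-1)(2\ell/h)^p$. We denote by $S$ the first eigenfunction of $]0,2\ell[$ with $S(\ell)=1$. It satisfies
\[
-(|S'|^{p-2}S')'=(p-1)S^{p-1},\qquad |S'|^p+S^p=1,
\]
and therefore
\[
\int_0^\ell S^{p-1}dt=\frac1{p-1},\qquad\int_0^\ell S^pdt=\frac\ell p,\qquad
\gamma_p^{p-1}=\frac1{(p-1)\ell}=\frac1\ell\int_0^\ell S^{p-1}dt .
\]
For $p=2$ we have $\ell=\pi/2$ and $S=\sin$.

\subsection{The first eigenfunction of a convex set}

The efficiency is invariant under dilations. Except in Section \ref{secopt}, we assume that $\Omega$ is a bounded convex domain and that
\begin{equation}\label{norm}
\max u=1,\qquad\lambda_F(p,\Omega)=p-1,\qquad\text{so that}\quad-\dive\mathcal A(\nabla u)=(p-1)u^{p-1}.
\end{equation}
By standard regularity theory, $u\in C^{1}(\Omega)\cap C(\overline\Omega)$, and $u$ is $C^2$ where $\nabla u\ne0$. We use the following two known results.

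\begin{thm}[{\cite[Theorem 4.2 and Remark 4.3]{ddg}}]
Under \eqref{norm},
\begin{equation}\label{P}
\mathcal P:=F^p(\nabla u)+u^p-1\le0\quad\text{in }\Omega .
\end{equation}
\end{thm}

\begin{thm}[{\cite{bl} for the Laplacian, \cite{sa} for the $p$-Laplacian, \cite{mrs} in general}]\label{logc}
The function $v=-\log u$ is convex in $\Omega$.
\end{thm}

By \eqref{P}, the extension of $u$ by zero is $C$-Lipschitz on $\R^N$. By Theorem \ref{logc}, the critical set of $u$ is the convex set $\{u=1\}$. The equation forces it to have empty interior, hence measure zero. Outside this set,
\begin{equation}\label{eqv}
\dive\mathcal A(\nabla v)=(p-1)\bigl(1+F^p(\nabla v)\bigr).
\end{equation}
Since $D^2v\ge0$, it follows that
\begin{equation}\label{hess}
|D^2v|\asymp\Delta v\asymp|\nabla v|^{2-p}\bigl(1+|\nabla v|^p\bigr)\quad\text{in }\{\nabla v\ne0\}.
\end{equation}

\section{The $\mathcal P$-function and the level sets}

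For $0\le t<1$ we set
\[
K_t=\{u>t\},\qquad G(t)=(p-1)\int_{K_t}u^{p-1}dx,\qquad T(t)=\frac{G(t)}{G(0)}.
\]
If $u$ is replaced by $S$, then $T$ becomes $T_0(t)=(1-t^p)^{1/q}$.

\begin{prop}\label{dist}
We have $T\le T_0$. Moreover, let $f\in C([0,1])\cap C^1(]0,1])$ be such that $k(t)=t^{1-p}f(t)$ is nonincreasing. Then
\begin{equation}\label{comp}
\frac{\int_\Omega f(u)\,dx}{\int_\Omega u^{p-1}dx}-(p-1)\int_0^\ell f(S)\,dt=\int_0^1|k'|\,(T_0-T)\,dt\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Testing the equation with $\min\{(u-t)_+,\delta\}$, we get
\begin{equation}\label{flux}
\int_t^{t+\delta}G(s)\,ds=\int_{\{t<u<t+\delta\}}F^p(\nabla u)\,dx .
\end{equation}
By \eqref{P}, the right-hand side is at most $(1-t^p)\frac{G(t)-G(t+\delta)}{(p-1)t^{p-1}}$. Letting $\delta\to0$, we obtain $(\log G)'\le(\log T_0)'$ almost everywhere. Since $\log G$ is nonincreasing, $\log T(t)\le\int_0^t(\log G)'\le\log T_0(t)$.

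By Fubini's theorem, the first term in \eqref{comp} equals $k(1)+\int_0^1|k'|(1-T)\,dt$. The second term is given by the same formula with $T_0$ in place of $T$.
\end{proof}

The choice $f=1$ gives back \eqref{old}, with an exact remainder. We use it to show that almost extremal sets are thin in exactly one direction.

\begin{prop}\label{almost}
Let $\Omega_n$ be bounded convex domains, normalized by \eqref{norm}, with $E_F(p,\Omega_n)\to\gamma_p$. Then
\[
\frac1{|\Omega_n|}\int_{\Omega_n}|\mathcal P|\,dx\to0,\qquad a_N(\Omega_n)\asymp1,\qquad a_{N-1}(\Omega_n)\to+\infty .
\]
\end{prop}

\begin{proof}
We omit the index $n$. By \eqref{comp} with $f=1$, we have $T\to T_0$ in $L^1(0,1)$, and by monotonicity also pointwise in $]0,1[$. Hence
\[
\frac{\int_\Omega u^pdx}{\int_\Omega u^{p-1}dx}=\int_0^1T\,dt\to\int_0^1T_0\,dt=\frac{(p-1)\ell}p,
\]
so that $|\Omega|^{-1}\int_\Omega u^pdx\to1/p$. The first claim follows, because $\int_\Omega|\mathcal P|\,dx=|\Omega|-p\int_\Omega u^pdx$.

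The inradius of $\Omega$ is bounded below because $u$ is $C$-Lipschitz with maximum $1$. It is bounded above because $\lambda_F(p,\Omega)=p-1$. Thus $a_N(\Omega)\asymp1$.

Finally, let $\Pi(t)=P_F(K_t)/|\Omega|$. This function is nonincreasing, since the sets $K_t$ are convex. By \eqref{flux}, \eqref{P} and the coarea formula, $G(t)\le T_0(t)P_F(K_t)$. Therefore $\liminf\Pi(t)\ge1/\ell$ for every $t\in\,]0,1[$. On the other hand,
\[
\int_0^1\frac{\Pi(t)}{(1-t^p)^{1/p}}\,dt=\frac1{|\Omega|}\int_{\{u<1\}}\frac{F(\nabla u)}{(1-u^p)^{1/p}}\,dx\le1=\int_0^1\frac{1/\ell}{(1-t^p)^{1/p}}\,dt .
\]
It follows that $\Pi\to1/\ell$ in $L^1(0,1)$, and then pointwise in $]0,1[$. In particular $P_F(K_{1/3})/P_F(K_{2/3})\to1$. Since $K_{2/3}+cB\subset K_{1/3}$, inequality \eqref{steiner} gives $a_{N-1}(K_{2/3})\to+\infty$, and so $a_{N-1}(\Omega)\to+\infty$.
\end{proof}

The next lemma will control the energy needed to modulate an eigenfunction on the length scale $1/\eps$. For $0<\eps<1/2$, let
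\begin{equation}\label{Psi}
\Psi(\eps)=\int_0^1R(r,\eps)\,r^{p-2}dr\asymp
\begin{cases}
\eps^2&\text{if }p>3/2,\\
\eps^2\log(1/\eps)&\text{if }p=3/2,\\
\eps^{2p-1}&\text{if }p<3/2 .
\end{cases}
\end{equation}

\begin{lem}\label{cost}
We have
\[
\int_\Omega R(|\nabla u|,\eps u)\,dx\le C\Psi(\eps)|\Omega|,\qquad\int_0^{2\ell}R(|S'|,\eps)\,dt\le C\Psi(\eps).
\]
\end{lem}

\begin{proof}
If $p\ge2$, both integrands are at most $C\eps^2$. Let $p<2$. Then $R(r,\eps)$ decreases in $r$, and $R(|\nabla u|,\eps u)=u^pR(|\nabla v|,\eps)$. By the layer cake formula, it is enough to show that for $0<r\le1$
\begin{equation}\label{small}
\int_{\{|\nabla v|\le r\}}u^pdx\le Cr^{p-1}|\Omega|,\qquad|\{|S'|\le r\}|\le Cr^{p-1}.
\end{equation}
The second bound holds because the $C^1$ function $|S'|^{p-2}S'$ vanishes only at $\ell$, where its derivative is $1-p\ne0$.

For the first one, note that $\nabla v$ is locally Lipschitz, by \eqref{hess} and $p<2$. Let $Y=\nabla v/\sqrt{r^2+|\nabla v|^2}$. Since $D^2v\ge0$,
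\[
\dive Y\ge r^2(r^2+|\nabla v|^2)^{-3/2}\Delta v\ge0\quad\text{a.e. in }\Omega .
\]
By \eqref{hess}, $\dive Y\ge cr^{1-p}$ on $\{r/2<|\nabla v|\le r\}$. We multiply by $(u^p-\delta)_+$, integrate by parts and let $\delta\to0$. As $|Y|\le1$, this gives
\[
cr^{1-p}\int_{\{r/2<|\nabla v|\le r\}}u^pdx\le\int_\Omega|\nabla(u^p)|\,dx\le C|\Omega| .
\]
Summing over $r,r/2,r/4,\dots$, and recalling that the critical set is negligible, we get \eqref{small}.
\end{proof}

\section{A logarithmic inequality for the Laplacian}

In this section $p=2$ and $F=|\cdot|$, so that \eqref{eqv} reads $\Delta v=1+|\nabla v|^2$ in $\Omega$. Let $\rho$ be the probability measure $u^2dx/\int_\Omega u^2dx$. Let $A=-\Delta-1$, with Dirichlet conditions, which is a nonnegative self-adjoint operator on $L^2(\Omega)$. Given a standard Brownian motion $\mathsf B$ in $\R^N$, consider the equation
\begin{equation}\label{sde}
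dX_t=-2\nabla v(X_t)\,dt+\sqrt2\,d\mathsf B_t .
\end{equation}
The drift is smooth in $\Omega$, so there is a unique strong solution up to the exit time. This solution is the Doob transform by $u$ of Brownian motion killed on $\de\Omega$ (see \cite[Chapter 4]{pi}), that is, its transition semigroup is
\[
\mathsf P_tf=u^{-1}e^{-tA}(uf).
\]
In particular $\mathsf P_t1=1$, so the solution never leaves $\Omega$, and $\rho$ is invariant.

The next proof combines two classical devices. Averaging diffusions driven by the same noise is the idea behind Borell's approach to Brunn--Minkowski type inequalities \cite{bo}; here we keep the remainder that the averaging produces. We evaluate this remainder by the Thomas--Reiche--Kuhn sum rule for the functions $x_ju$, which also underlies \cite{ppw}.

\begin{thm}\label{logthm}
Let $\Omega\subset\R^N$ be a bounded convex domain, and let $\bar x=\int x\,d\rho$. Then
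\[
\int_\Omega u^2\log\frac{u(\bar x)}{u}\,dx\ge\frac N8\int_\Omega u^2dx .
\]
In particular, \eqref{main2} holds.
\end{thm}

\begin{proof}
Fix $n\ge2$. Let $X^1,\dots,X^n$ solve \eqref{sde} with the same Brownian motion. Their initial points are taken with law $\rho$, independent of each other and of $\mathsf B$. By convexity, $\bar X_t=\frac1n\sum_iX_t^i$ lies in $\Omega$. Put
\[
\xi_t^i=\nabla v(X_t^i),\qquad\bar\xi_t=\frac1n\sum_i\xi_t^i,\qquad\eta_t=\nabla v(\bar X_t).
\]
Then $d\bar X_t=-2\bar\xi_t\,dt+\sqrt2\,d\mathsf B_t$, and It\^o's formula gives
\begin{align*}
dv(X_t^i)&=\bigl(1-|\xi_t^i|^2\bigr)dt+\sqrt2\,\xi_t^i\cdot d\mathsf B_t,\\
dv(\bar X_t)&=\bigl(1+|\eta_t|^2-2\bar\xi_t\cdot\eta_t\bigr)dt+\sqrt2\,\eta_t\cdot d\mathsf B_t .
\end{align*}
Hence $\Phi_t=\frac1n\sum_iv(X_t^i)-v(\bar X_t)$ satisfies
\[
d\Phi_t=-\frac1n\sum_i|\xi_t^i-\eta_t|^2dt+\sqrt2\,(\bar\xi_t-\eta_t)\cdot d\mathsf B_t .
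\]
Since $v$ is convex, $\Phi_t\ge0$. Moreover $\Phi_0$ is integrable, and $\mathbb E\,v(\bar X_0)\ge v(\bar x)$ by Jensen's inequality. We stop the stochastic integral along a localizing sequence, take expectations and use monotone convergence. This gives
\begin{equation}\label{super}
\int v\,d\rho-v(\bar x)\ge\mathbb E\,\Phi_0\ge\int_0^\infty\mathbb E\,\frac1n\sum_i|\xi_t^i-\eta_t|^2dt
\ge\int_0^\infty\mathbb E\,\frac1n\sum_i|\xi_t^i-\bar\xi_t|^2dt .
\end{equation}

Now $u\nabla v=-\nabla u$, so $\nabla v$ belongs to $L^2(\rho)$ and has mean zero. The conditional expectation of $\xi_t^i$, given all the initial points, is $(\mathsf P_t\nabla v)(X_0^i)$. These $n$ vectors are independent, identically distributed and centered. The conditional Jensen inequality therefore yields
\begin{equation}\label{jensen}
\mathbb E\,\frac1n\sum_i|\xi_t^i-\bar\xi_t|^2\ge\frac{n-1}n\int|\mathsf P_t\nabla v|^2d\rho .
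\end{equation}

For $j=1,\dots,N$, the function $g_j=x_ju$ lies in the domain of $A$, and $Ag_j=-2\de_ju=2u\,\de_jv$. Thus $u\,\mathsf P_t\de_jv=\frac12Ae^{-tA}g_j$. By the spectral theorem,
\[
\int_0^\infty\|u\,\mathsf P_t\de_jv\|_{L^2(\Omega)}^2dt=\frac18\langle Ag_j,g_j\rangle
=-\frac18\int_\Omega x_j\,\de_j(u^2)\,dx=\frac18\int_\Omega u^2dx .
\]
Summing over $j$, we find $\int_0^\infty\!\int|\mathsf P_t\nabla v|^2d\rho\,dt=N/8$. We insert this in \eqref{super} and \eqref{jensen}, and let $n\to\infty$.
\end{proof}

\section{Applications}

\subsection{Explicit bounds for the Laplacian}

\begin{thm}\label{explicit}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded convex domain, and let $u$ be its first positive Dirichlet eigenfunction for the Laplacian. Then
\begin{equation}\label{L2}
\frac1{|\Omega|}\int_\Omega u^2dx\le e^{-N/4}(\max u)^2,
\end{equation}
and \eqref{main1} holds.
\end{thm}

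\begin{proof}
By Jensen's inequality and \eqref{main2},
\[
\frac{|\Omega|}{\int_\Omega u^2dx}=\int e^{2v}d\rho\ge\exp\left(2\int v\,d\rho\right)\ge e^{N/4}.
\]
This is \eqref{L2}, and the Cauchy--Schwarz inequality gives $E(\Omega)\le e^{-N/8}$.

For the second bound, let $b=N/8$ and
\[
f(t)=1+\frac{t^2(b+\log t)}{1+b}.
\]
Inequality \eqref{main2} says that $\int_\Omega f(u)\,dx\le|\Omega|$. Moreover $f(t)/t$ is nonincreasing on $]0,1]$, because
\[
f(t)-tf'(t)=1-\frac{t^2(1+b+\log t)}{1+b}\ge0 .
\]
Since $\int_0^{\pi/2}\sin^2t\,\log\sin t\,dt=\frac\pi4\left(\frac12-\log2\right)$, Proposition \ref{dist} gives
\[
\frac1{E(\Omega)}\ge\frac{\int_\Omega f(u)\,dx}{\int_\Omega u\,dx}\ge\int_0^{\pi/2}f(\sin t)\,dt
=\frac\pi2+\frac\pi4\cdot\frac{b+\frac12-\log2}{1+b}=\frac\pi2\cdot\frac{3N+20-8\log2}{2N+16}.\qedhere
\]
\end{proof}

\begin{rem}
Let $E_N^*$ be the supremum of $E$ among bounded convex domains of $\R^N$. Taking products, we see that $E^*_{N+M}\ge E_N^*E_M^*$, so $-\frac1N\log E_N^*$ has a limit. Let $\nu=N/2-1$, and let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$. The ball satisfies
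\[
E(B)=N\,2^\nu\,\Gamma(\nu+1)\,j_\nu^{-\nu-1}J_{\nu+1}(j_\nu).
\]
Since $j_\nu/\nu\to1$ and $J_{\nu+1}(j_\nu)$ is of order $\nu^{-2/3}$, we have $E(B)^{1/N}\to\sqrt{2/e}$. Hence
\[
0.125=\frac18\le\lim_{N\to\infty}\left(-\frac1N\log E_N^*\right)\le\frac{1-\log2}2=0.153\ldots
\]
We expect the limit to equal the upper value, but we have not been able to prove it.
\end{rem}

\subsection{A strict improvement for every $p$ and $F$}

\begin{thm}\label{gap}
Let $N\ge2$, $1<p<+\infty$, and let $F$ be admissible. There exists $\delta=\delta(N,p,F)>0$ such that
\[
E_F(p,\Omega)\le\gamma_p-\delta
\]
for every bounded convex domain $\Omega\subset\R^N$.
\end{thm}

The eigenvalues of the short chords of a thin domain act as an effective potential, as in the planar analysis of \cite{gj} used in \cite{dp}. We shall use the concavity of the chord length to bound the horizontal energy of $u$. This bound prevents the amplitude of $u$ from staying away from zero up to the rim of the domain.

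\begin{proof}
Suppose that $E_F(p,\Omega_n)\to\gamma_p$, with the normalization \eqref{norm}. We omit the index $n$, take $n$ large, and pass to subsequences when needed. Write $a_i=a_i(\Omega)$, $\eps=1/a_{N-1}$ and $\Psi=\Psi(\eps)$. By Proposition \ref{almost}, $a_N\asymp1$ and $\eps\to0$.

\medskip\noindent\emph{Step 1. Coordinates.}
We center the John ellipsoid at the origin, with the semiaxis $a_i$ along $e_i$. Then we apply the linear map $M$ which fixes $\{x_N=0\}$ pointwise and sends $F_\xi(e_N)$ to $e_N$, and we replace $F$ by $F\circ M^T$. These operations preserve \eqref{norm}, $\mathcal P$ and the efficiency. The maps $M$ and $M^{-1}$ are uniformly bounded, so all the previous estimates hold with constants independent of $n$. Now $F(e_N)=1$ and $F_\xi(e_N)=e_N$, and \eqref{taylor} gives
\begin{equation}\label{split}
F^p(\xi)-|\xi_N|^p\asymp R(|\xi_N|,|\xi'|)\asymp|\xi|^{p-2}|\xi'|^2 .
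\end{equation}

We regard functions of $x'$ also as functions of $y=(x_1/a_1,\dots,x_{N-1}/a_{N-1})$. Then $|\nabla'\varphi|\le\eps|\nabla_y\varphi|$, and the Jacobian $a_1\cdots a_{N-1}$ is comparable to $|\Omega|$. We can write
\[
\Omega=\{y\in\omega,\ f(y)<x_N<f(y)+h(y)\}\subset\{|x_N|<C\},
\]
with $f$ convex, $h$ concave and $h(0)\ge c$. Here $\omega$ is convex and $B_1'\subset\omega\subset B'_C$, where $B'_r$ is the centered ball of radius $r$ in $\R^{N-1}$. We may assume that $\omega$ converges in the Hausdorff sense to a convex domain $\omega_\infty$, and that $h\to h_\infty>0$ locally uniformly in $\omega_\infty$.

Let $m(y)=\int u^pdx_N$. For smooth $\varphi=\varphi(y)$, we test the equation with $u\varphi$ and get
\[
\int_\Omega\varphi\,(1-pu^p+\mathcal P)\,dx=-\int_\Omega u\,\mathcal A(\nabla u)\cdot\nabla\varphi\,dx=O(\eps|\Omega|).
\]
By Proposition \ref{almost}, it follows that
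\begin{equation}\label{weak}
m\rightharpoonup\frac{h_\infty}p\quad\text{and}\quad\frac mh\rightharpoonup\frac1p\qquad\text{weakly in }L^1_{\rm loc}(\omega_\infty).
\end{equation}

\medskip\noindent\emph{Step 2. We have $h\ge2\ell-C\Psi$ on a fixed ball $B'_r$.}
Choose $N$ small balls in $B'_{1/2}$, centered at the vertices of a regular simplex with center $0$. We take them so small that the convex hull of any $N$ points, one from each ball, contains a ball $B'_r$ with $r=r(N)>0$.

Let $\varphi=\chi^2$, where $\chi=\chi(y)\not\equiv0$ is a fixed smooth function with values in $[0,1]$, supported in one of these balls. Then $|\nabla\varphi|\le C\eps\varphi^{1/2}$. Testing the equation with $u\varphi^p$, we find
\[
(p-1)\int_\Omega(u\varphi)^pdx=\int_\Omega\bigl[F^p(\varphi\nabla u)+p\mathcal A(\varphi\nabla u)\cdot u\nabla\varphi\bigr]dx .
\]
Hence, by \eqref{taylor}, \eqref{Rphi} and Lemma \ref{cost},
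\[
\int_\Omega\bigl[F^p(\nabla(u\varphi))-(p-1)(u\varphi)^p\bigr]dx\le C\int_\Omega R(|\nabla u|,\eps u)\,dx\le C\Psi|\Omega| .
\]
We now use $F(\xi)\ge|\xi_N|$ and the one-dimensional Poincar\'e inequality on each vertical chord, and we obtain
\[
\int_\omega\left[\left(\frac{2\ell}h\right)^p-1\right]m\,\varphi^p\,dy\le C\Psi .
\]
Since $h\ge c$ on $B'_{1/2}$, \eqref{weak} gives $\int m\varphi^pdy\ge c$. So each of the $N$ balls contains a point where $h\ge2\ell-C\Psi$. The claim follows from the concavity of $h$.

\medskip\noindent\emph{Step 3. The horizontal energy.}
Let $w=\sup h$, and choose $y_*\in\omega$ with $h(y_*)\ge w-\Psi$. By Step 2 and concavity, on the ball $D=\frac12(y_*+B'_r)\subset\omega$ we have
\[
h\ge h_0:=\ell+\frac w2-C\Psi\asymp1 .
\]
The function $f$ is convex and bounded, so $|\nabla_yf|\le C$ on the concentric ball of half the radius. Let $\varphi=\chi^2$ be a translate of a fixed cutoff as in Step 2, supported in this smaller ball. Extending $S$ by zero, we define
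\[
W(x)=\varphi(y)\,S\left(\frac{2\ell\,(x_N-f(y))}{h_0}\right)\in W_0^{1,p}(\Omega).
\]
Then $|W_N|\asymp\varphi|S'|$, $|\nabla'W|\le C\eps\varphi^{1/2}$ and $\int_\Omega W^pdx\ge c|\Omega|$. By \eqref{split}, \eqref{Rphi} and Lemma \ref{cost},
\[
p-1\le\frac{\int_\Omega F^p(\nabla W)\,dx}{\int_\Omega W^pdx}\le(p-1)\left(\frac{2\ell}{h_0}\right)^p+C\Psi .
\]
Thus $h_0\le2\ell+C\Psi$, which means that $w\le2\ell+C\Psi$. Applying the Poincar\'e inequality on the chords to $u$ itself, we get
\[
\int_\Omega\bigl[F^p(\nabla u)-|u_N|^p\bigr]dx\le(p-1)\left[1-\left(\frac{2\ell}w\right)^p\right]\int_\Omega u^pdx\le C\Psi|\Omega| .
\]
By \eqref{split}, this gives
\begin{equation}\label{hor}
\int_\omega I(y)\,dy\le C\Psi,\qquad\text{where }I(y)=\int u^p|\nabla v|^{p-2}|\nabla'v|^2dx_N .
\end{equation}

\medskip\noindent\emph{Step 4. The amplitude of $u$.}
Extend $u$ by zero. For $0\le\tau\le1$, consider the Lipschitz function on $\R^{N-1}$
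\[
z_\tau(x')=\max_{x_N}\,e^{\tau x_N}u(x',x_N).
\]
It vanishes outside $\omega$. In $\omega$ it satisfies $c_0m/h\le z_\tau\le C$, for some $c_0>0$ independent of $n$ and $\tau$. Set
\[
\kappa=\frac{c_0}{2p},\qquad Z_\tau=(z_\tau-\kappa)_+,\qquad\sigma_\tau=|\nabla'Z_\tau| .
\]
Suppose that $z_\tau(x')>\kappa$ and that $z_\tau$ is differentiable at $x'$. At any point where the maximum is attained we have $\nabla'z_\tau=e^{\tau x_N}\nabla'u$, and therefore
\begin{equation}\label{atmax}
u\ge c,\qquad|\nabla v|\le C,\qquad v_N=\tau,\qquad|\nabla'v|\asymp\sigma_\tau(x').
\end{equation}
We claim that $\tau=\tau_n$ can be chosen so that the functions $g_n=\sigma_{\tau_n}/\eps$ are uniformly integrable with respect to $dy$.

\smallskip
Let first $p<3/2$, and take $\tau=0$. Consider a point $x^*$ as in \eqref{atmax}, with $\sigma:=|\nabla v(x^*)|=|\nabla'v(x^*)|>0$, and move vertically from $x^*$. As long as $|\nabla v-\nabla v(x^*)|\le\sigma/2$, we have $u\ge c$, and $|D^2v|\le C\sigma^{2-p}$ by \eqref{hess}. So this condition persists on a segment of length $c\sigma^{p-1}$, on which the integrand of $I$ is at least $c\sigma^p$. Hence $I\ge c\sigma_0^{2p-1}$ almost everywhere. By \eqref{hor} and \eqref{Psi},
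\[
\int g_n^{2p-1}dy\le C,
\]
and the claim follows because $2p-1>1$.

\smallskip
Let now $p\ge3/2$. On each chord, $v$ is $C^2$ where $v_N>0$. If in addition $u\ge c$, then $0\le v_{NN}\le C|\nabla v|^{2-p}$ by \eqref{hess}. The change of variable $\tau=v_N$ and \eqref{atmax} give, for almost every $y$,
\begin{align*}
I(y)&\ge c\int_{\{v_N>0,\ u\ge c\}}|\nabla v|^{2p-4}|\nabla'v|^2v_{NN}\,dx_N\\
&\ge c\int_0^1(\tau+\sigma_\tau)^{2p-4}\sigma_\tau^2\,d\tau
\ge c\int_{\sqrt\eps}^1\tau^{2p-4}\frac{\sigma_\tau^2}{1+\sigma_\tau/\sqrt\eps}\,d\tau .
\end{align*}
In the last step we used $2p-4\ge-1$. By \eqref{Psi}, $\int_{\sqrt\eps}^1\tau^{2p-4}d\tau\ge c\Psi/\eps^2$. Hence \eqref{hor} provides $\tau_n\in[\sqrt\eps,1]$ such that
\[
\int\frac{g_n^2}{1+\sqrt\eps\,g_n}\,dy\le C .
\]
Then $\int_{\{g_n>K\}}g_n\,dy\le C(K^{-1}+\sqrt\eps)$ for every $K>0$. Since $\eps\to0$ and each $g_n$ is bounded, the claim follows.

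\medskip\noindent\emph{Step 5. Conclusion.}
As functions of $y$, the $Z_{\tau_n}$ are uniformly bounded and supported in a fixed ball. Moreover $|\de Z_{\tau_n}/\de y_{N-1}|\le g_n$. By the Dunford--Pettis theorem, a subsequence converges weakly to a function $Z$ with $\de Z/\de y_{N-1}\in L^1(\R^{N-1})$. So $Z$ has a representative which is continuous on almost every line parallel to $e_{N-1}$.

On the other hand, $Z=0$ almost everywhere outside $\omega_\infty$. By \eqref{weak}, $Z\ge c_0/p-\kappa=\kappa$ almost everywhere in the bounded open set $\omega_\infty$. This is a contradiction.
\end{proof}

\subsection{Optimality}\label{secopt}

We now drop the normalization \eqref{norm}, and we prove \eqref{main4} and \eqref{main5}.

\begin{thm}\label{optF}
Let $N\ge2$, $1<p<+\infty$ and $\Omega=B'\times\,]0,2\ell[$, where $B'$ is the unit ball of $\R^{N-1}$. The norms
\[
F_\eps(\xi)=\sqrt{\xi_N^2+\eps^4|\xi'|^2}+\eps\sqrt{|\xi'|^2+\eps^2\xi_N^2}
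\]
are admissible, and $E_{F_\eps}(p,\Omega)\to\gamma_p$ as $\eps\to0^+$.
\end{thm}

\begin{proof}
Each $F_\eps$ is a sum of two Hilbert norms, so it is admissible. Moreover
\[
|\xi_N|+\eps|\xi'|\le F_\eps(\xi)\le|\xi_N|+\eps|\xi'|+2\eps^2|\xi| .
\]
Let $\lambda_\eps=\lambda_{F_\eps}(p,\Omega)$, and let $u=u_\eps$ be the positive eigenfunction with $\int_\Omega u^pdx=1$. Set
\[
S_0=\frac S{\|S\|_{L^p(0,2\ell)}},\qquad\theta=\frac{|S'|^{p-2}S'}{S^{p-1}},\qquad\mu=\int_0^{2\ell}|\theta|\,S_0^p\,dt .
\]
For $0\le\varphi\in C_c^\infty(B')$ with $\int\varphi^p=1$, the Rayleigh quotient of $\varphi(x')S_0(x_N)$ equals
\[
p-1+\eps\mu\int_{B'}|\nabla(\varphi^p)|\,dx'+o(\eps).
\]
Letting $\varphi^p$ approximate the normalized characteristic function of $B'$, we deduce
\begin{equation}\label{up}
\lambda_\eps\le p-1+\eps\mu(N-1)+o(\eps).
\end{equation}

For a lower bound we use a Picone type argument. With $\theta=\theta(x_N)$, Young's inequality gives
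\begin{align*}
F_\eps^p(\nabla u)&\ge p|\theta|u^{p-1}\bigl(|u_N|+\eps|\nabla'u|\bigr)-(p-1)|\theta|^qu^p\\
&\ge\theta\,(u^p)_N+\eps|\theta||\nabla'(u^p)|-(p-1)|\theta|^qu^p .
\end{align*}
We have $-\theta'=(p-1)(1+|\theta|^q)$. Also, $\theta u^p$ vanishes at $x_N=0$ and $x_N=2\ell$, because $u$ is Lipschitz. Integrating by parts, we obtain
\begin{equation}\label{low}
\lambda_\eps\ge p-1+\eps\int_\Omega|\theta||\nabla'(u^p)|\,dx .
\end{equation}

Let $f_\eps(x_N)=\left(\int_{B'}u^pdx'\right)^{1/p}$. Then $f_\eps\in W_0^{1,p}(0,2\ell)$ and $\int f_\eps^p=1$, and H\"older's inequality gives $\int|f_\eps'|^p\le\int_\Omega|u_N|^p\le\lambda_\eps$. By \eqref{up}, $f_\eps$ is a minimizing family for the one-dimensional problem, so $f_\eps\to S_0$ uniformly. By Fatou's lemma,
\[
\int_\Omega|\theta||x'||\nabla'(u^p)|\,dx\ge-\int_\Omega|\theta|\,x'\cdot\nabla'(u^p)\,dx=(N-1)\int_0^{2\ell}|\theta|f_\eps^p\,dt\ge(N-1)\mu-o(1).
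\]
Together with \eqref{up} and \eqref{low}, this yields
\begin{equation}\label{flat}
\int_\Omega|\theta|\,(1-|x'|)\,|\nabla'(u^p)|\,dx\to0 .
\end{equation}

Every Lipschitz function $g$ on $B'$, with mean value $\bar g$, satisfies
\[
\int_{B'}|g-\bar g|\,dx'\le C(N)\int_{B'}(1-|x'|)|\nabla g|\,dx' .
\]
To see this, estimate $g(x')-g(x'/2)$ by integration along rays, and use the Poincar\'e inequality on $\frac12B'$. We apply this to $g=u^p(\cdot,x_N)$. The function $\theta$ vanishes only at $\ell$, and the $f_\eps$ are uniformly bounded. So \eqref{flat} implies that $u_\eps^p\to U^p$ in $L^1(\Omega)$, where $U=|B'|^{-1/p}S_0(x_N)$.

The functions $u_\eps$ are log-concave, so they also converge locally uniformly in $\Omega$. Let $x_0=(0,\ell)$, which is a maximum point of $U$. For every $x\in\Omega$,
\[
u_\eps(x)\le\frac{u_\eps\bigl(\frac{x+x_0}2\bigr)^2}{u_\eps(x_0)},
\]
and the midpoints stay in a compact subset of $\Omega$. Hence $\max u_\eps\to\max U$, and
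\[
E_{F_\eps}(p,\Omega)^{p-1}\to\frac1{2\ell}\int_0^{2\ell}S^{p-1}dt=\gamma_p^{p-1}.\qedhere
\]
\end{proof}

The last proof rests on the following result \cite[Theorem 2 and the paragraph after it]{bbk}: for $d\ge2$, the supremum of $E(\omega)$ among bounded connected open sets $\omega\subset\R^d$ is $1$. We thicken such a set into a thin plate with a rounded rim, which is mean convex whatever the shape of $\omega$.

\begin{thm}\label{optH}
Let $N\ge2$, and let $\omega\subset\R^{N-1}$ be a bounded connected open set. There are bounded $C^2$ domains $\Omega_k\subset\R^N$ with nonnegative mean curvature such that
\[
\liminf_{k\to\infty}E(\Omega_k)\ge\frac2\pi E(\omega).
\]
Consequently, \eqref{main5} holds for every $N\ge3$.
\end{thm}

\begin{proof}
We write $\lambda(\cdot)$ for the first Dirichlet eigenvalue of the Laplacian. Let $\omega_k\Subset\omega$ be smooth connected open sets increasing to $\omega$, so that $\lambda(\omega_k)\to\lambda(\omega)$. For $L=L_k\ge k$, let $d$ be the signed distance from $\de(L\omega_k)$, positive inside. We take $L$ so large that $d$ is smooth and $|\Delta d|\le2/3$ on $\{|d|<2\}$, and that
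\begin{equation}\label{inner}
L^2\lambda(\{d>1\})\le\lambda(\omega_k)+\frac1k .
\end{equation}
Define
\[
\Omega_k=\{\Theta<1\},\qquad\Theta(x)=x_N^2+(1-d(x'))_+^3 .
\]
The set $\Omega_k$ is connected. Near $\de\Omega_k$ the function $\Theta$ is $C^2$, with nonzero gradient.

The mean curvature has the sign of the trace of $D^2\Theta$ on the tangent space. This trace vanishes where $d\ge1$. Where $0\le d<1$, the tangent space is spanned by a unit vector $\alpha\nabla d+\beta e_N$ and by the vectors orthogonal to both $\nabla d$ and $e_N$. There the trace equals
\[
2\beta^2+6(1-d)\alpha^2-3(1-d)^2\Delta d\ge2(1-d)-2(1-d)^2\ge0 .
\]
So $\Omega_k$ is mean convex.

Since $\{d>1\}\times\,]-1,1[\,\subset\Omega_k\subset L\omega\times\,]-1,1[$, inequality \eqref{inner} gives
\[
\Lambda_k:=L^2\left(\lambda(\Omega_k)-\frac{\pi^2}4\right)\to\lambda(\omega).
\]
Put $x'=Ly$ and $Q=\omega\times\,]-1,1[$. On $Q$, with Dirichlet conditions, consider
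\[
H_k=-\Delta_y+L^2\left(-\de_N^2-\frac{\pi^2}4\right).
\]
Its first eigenvalue is $\lambda(\omega)$, with normalized eigenfunction $U=\phi(y)\cos(\pi x_N/2)$, where $\phi$ is the first eigenfunction of $\omega$. By separation of variables, the spectral gap of $H_k$ is bounded below, and the norm of $e^{-H_k}\colon L^2(Q)\to L^\infty(Q)$ is bounded above, uniformly in $k$.

Let $U_k$ be the first eigenfunction of $\Omega_k$, written in the variables $(y,x_N)$, extended by zero and normalized in $L^2(Q)$. The quadratic form of $H_k$ takes the value $\Lambda_k$ at $U_k$, so $U_k\to U$ in $L^2(Q)$. By the domain monotonicity of the heat kernel,
\[
U_k\le e^{\Lambda_k}e^{-H_k}U_k=e^{\Lambda_k-\lambda(\omega)}U+e^{\Lambda_k}e^{-H_k}(U_k-U).
\]
Hence $\limsup\|U_k\|_\infty\le\|U\|_\infty$. The rescaled domains are contained in $Q$, and therefore
\[
\liminf_{k\to\infty}E(\Omega_k)\ge\frac{\int_QU}{|Q|\,\|U\|_\infty}=\frac2\pi E(\omega).
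\]
If $N\ge3$, then $E(\omega)$ can be taken arbitrarily close to $1$. Together with \eqref{old}, this proves \eqref{main5}.
\end{proof}

\begin{thebibliography}{vBDDG}

\bibitem[AC]{ac} B. Andrews, J. Clutterbuck, \textit{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011), 899--916.

\bibitem[vBBK]{bbk} M. van den Berg, D. Bucur, T. Kappeler, \textit{On efficiency and localisation for the torsion function}, Potential Anal. 57 (2022), 571--600; arXiv:2005.06366.

\bibitem[vBDDG]{bddg} M. van den Berg, F. Della Pietra, G. di Blasio, N. Gavitone, \textit{Efficiency and localisation for the first Dirichlet eigenfunction}, J. Spectr. Theory 11 (2021), 981--1003.

\bibitem[Bo]{bo} C. Borell, \textit{Diffusion equations and geometric inequalities}, Potential Anal. 12 (2000), 49--71.

\bibitem[BL]{bl} H. J. Brascamp, E. H. Lieb, \textit{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

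\bibitem[D]{dp} F. Della Pietra, \textit{Maximization of the efficiency of the first Dirichlet eigenfunction and improved eigenvalue inequalities}, arXiv:2604.22410 (2026).

\bibitem[DDG]{ddg} F. Della Pietra, G. di Blasio, N. Gavitone, \textit{Sharp estimates on the first Dirichlet eigenvalue of nonlinear elliptic operators via maximum principle}, Adv. Nonlinear Anal. 9 (2020), 278--291; arXiv:1710.03140.

\bibitem[GJ]{gj} D. Grieser, D. Jerison, \textit{The size of the first eigenfunction of a convex planar domain}, J. Amer. Math. Soc. 11 (1998), 41--72.

\bibitem[MRS]{mrs} S. Mosconi, G. Riey, M. Squassina, \textit{Concave solutions to Finsler $p$-Laplace type equations}, Discrete Contin. Dyn. Syst. 44 (2024); arXiv:2308.05069.

\bibitem[PPW]{ppw} L. E. Payne, G. P\'olya, H. F. Weinberger, \textit{On the ratio of consecutive eigenvalues}, J. Math. and Phys. 35 (1956), 289--298.

\bibitem[PSt]{ps} L. E. Payne, I. Stakgold, \textit{On the mean value of the fundamental mode in the fixed membrane problem}, Applicable Anal. 3 (1973), 295--306.

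\bibitem[Pi]{pi} R. G. Pinsky, \textit{Positive harmonic functions and diffusion}, Cambridge University Press, 1995.

\bibitem[Sa]{sa} S. Sakaguchi, \textit{Concavity properties of solutions to some degenerate quasilinear elliptic Dirichlet problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 403--421.

\bibitem[Sc]{sc} R. Schneider, \textit{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
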